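\documentclass[aps,prb,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Comment on the critical Coulomb repulsion for superconductivity:\\
a proof for the Hubbard model with any pairing symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Rodr\'{\i}guez-N\'u\~nez and Schmidt found numerically, from a model Green
function and a constant attraction $V$, that $T_c$ vanishes above a critical
repulsion $U_c$ when $\mu=\alpha U/2$. We prove this for the Hubbard model
itself, on any lattice and for pairing kernels of any symmetry and range. The
proof rests on an explicit bound on the anomalous Green function of the Mott
phase, valid at all temperatures and for arbitrarily strong pair fields. We
then determine $U_c$ for narrow bands. For constant $V$ it equals
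$|V|/[1+\sqrt{\alpha(2-\alpha)}\,]$ up to an error of the order of the hopping,
and the transition is discontinuous. At fixed doping, in contrast, a strong
$d$-wave attraction has no critical $U$.
\end{abstract}
\pacs{74.20.Fg, 71.10.Fd, 71.30.+h}
\maketitle

In their Comment \cite{RS} on the work of Doma\'nski and Wysoki\'nski
\cite{DW}, Rodr\'{\i}guez-N\'u\~nez and Schmidt proposed to solve the Hubbard
part of the Hamiltonian first and to decouple only the attraction. They
replaced the unknown Hubbard solution by a two-pole Green function, took a
momentum-independent attraction $V$, and solved the linearized gap equation.
For four values of $\alpha=2\mu/U$ they obtained a repulsion $U_c$ above which
$T_c=0$. Here we follow the same program with the Hubbard part treated exactly,
without linearizing, and with a general pairing kernel.

On a set $\Lambda$ of $N$ sites, the Hubbard Hamiltonian in a pair field
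$\Delta$ is
\begin{gather}
H(\Delta)=Q+K-B(\Delta)-B(\Delta)^\dagger ,\label{H}\\
Q=\sum_x(\eps_h h_x+\eps_d d_x),\qquad
K=\sum_{x\ne y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma},\qquad
B(\Delta)=\sum_{x,y}\bar\Delta_{xy}\,c_{y\dn}c_{x\up}.\nonumber
\end{gather}
Here $h_x$ and $d_x$ project on the empty and the doubly occupied state of $x$,
and $\eps_h=\mu$, $\eps_d=U-\mu$. The matrix $t$ is Hermitian and $\Delta$ is
any complex matrix. We put $D=\max_x\sum_y|t_{xy}|$, which is half the
bandwidth for nearest-neighbor hopping on a hypercubic lattice, and
$\|\Delta\|^2=N^{-1}\sum_{xy}|\Delta_{xy}|^2$. With
$Z=\Tr e^{-\beta H(\Delta)}$, $\beta=1/T$ and $f(\Delta)=-(T/N)\ln Z$, the free
energy gained from the pair field is $R(\Delta)=f(0)-f(\Delta)$. The gap
equation reads
\begin{equation}
\Delta={\cal V}F(\Delta),\qquad
F_{xy}(\Delta)=\langle c_{y\dn}c_{x\up}\rangle_{H(\Delta)} .\label{gap}
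\end{equation}
The pairing kernel ${\cal V}$ is a linear operator on matrices, with norm $g$.
For the constant attraction of Ref.~\cite{RS}, $g=|V|$. The repulsion enters
only through $H(\Delta)$, so it cannot be counted twice. We obtain three
results.

\medskip
{\bf 1}- Let the chemical potential satisfy
\begin{equation}
\eps_h,\eps_d>D,\qquad (\eps_h-D)(\eps_d-D)>2D^2 .\label{window}
\end{equation}
Then for every $\Lambda$, every temperature and every $\Delta$,
\begin{equation}
\|F(\Delta)\|\le\chi_*\|\Delta\|,\qquad
\chi_*=\frac{U+2(\sqrt2-1)D}{(\eps_h-D)(\eps_d-D)-2D^2}.\label{main}
\end{equation}
If $g\chi_*<1$, Eq.~(\ref{gap}) therefore has only the solution $\Delta=0$.
Not even a metastable or inhomogeneous superconducting solution exists. For
$\mu=\alpha U/2$ with $0<\alpha<2$, we have
$U\chi_*\to4/[\alpha(2-\alpha)]$ as $U\to\infty$, so every bounded kernel has a
finite critical repulsion. At $\alpha=1$ the condition is
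\begin{equation}
U>4g+2(1+\sqrt2)D .
\end{equation}

{\bf 2}- Take a periodic lattice with periodic hopping, $N\to\infty$, and
$\mu=\alpha U/2$ with $0<\alpha<2$. Let ${\cal V}$ be $g$ times the projector
on a periodic form factor $\phi$ with $\|\phi\|=1$. The equilibrium state
minimizes $f(s\phi)+s^2/g$ over $s\ge0$. (For finite-range $t$ and $\phi$ this
minimum is the exact free energy density of the reduced BCS Hamiltonian
$Q+K-gB(\phi)^\dagger B(\phi)/N$ \cite{AHM}.) We call the system
superconducting when $s=0$ is not a minimizer. This happens at some temperature
if and only if $g\chi>1$, where
\begin{equation}
\chi=\sup_{s>0,\,T>0}R(s\phi)/s^2 .
\end{equation}
Let $U_c$ be the supremum of the $U$ for which $g\chi>1$. Let $\kappa$ be the
value of $U\chi$ at $t=0$; it depends only on $\phi$ and $\alpha$.

(a) For every square-summable $\phi$, $U_c/g\to\kappa$ as $D/g\to0$. If
${\cal V}/g$ projects on several channels, $\kappa$ is replaced by its maximum
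over the unit vectors in their span.

(b) For constant $V$, that is $\phi_{xy}=\delta_{xy}$,
\begin{equation}
\left|\,U_c-\frac{|V|}{1+\sqrt{\alpha(2-\alpha)}}\,\right|\le C_\alpha D,
\label{onsite}
\end{equation}
where $C_\alpha$ depends only on $\alpha$. For small $D/|V|$ the gap jumps at
the transition.

(c) For a singlet form factor, $\phi_{xy}=\phi_{yx}$, that joins only sites of
opposite sublattices,
\begin{equation}
\frac{2P}{\alpha(2-\alpha)}\le\kappa\le\frac{2}{\alpha(2-\alpha)}.\label{bond}
\end{equation}
Here $P\ge1/2$ is the singlet probability of a bond, averaged with weights
$|\phi_{xy}|^2$, in the ground state of the Heisenberg antiferromagnet with
couplings $|\phi_{xy}|^2$. This covers $d$-wave pairing on the square lattice.
If the bonds of $\phi$ are disjoint, then $P=1$ and the bounds coincide. The
nearest-neighbor singlet attraction on the honeycomb lattice contains such a
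channel, so there $U_c/g\to2/[\alpha(2-\alpha)]$. The same example shows that
for small $D/U$ the constant in Eq.~(\ref{main}) is within a factor 2 of the
best possible.

{\bf 3}- A restriction on $\mu$ is necessary. Take the square lattice at
density $1-p$, $0<p<1$, and the $d$-wave form factor, $\phi_{xy}=\pm1/2$ on
horizontal and vertical bonds. For $U>2D$ the system is superconducting
whenever
\begin{equation}
T\ln4<p\left[\frac{g(1-p)}8-D\right]-\frac{2D^2}{U-2D}.\label{doped}
\end{equation}
Thus, if $g(1-p)>8D$, $T_c$ stays bounded away from zero as $U\to\infty$,
however small the fixed doping is.

\medskip
{\bf 4}- We first justify Eq.~(\ref{main}). We use Grover's method \cite{Grover}
of fixing one world line, resumming all the others, and applying H\"older's
inequality; see also Ref.~\cite{ALSSY}. A pair field destroys charge
conservation, and for large $\Delta$ the sum over complete world lines is no
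longer controlled. The new step is to follow a line only until it first meets
the pair field.

Let $\Phi$ be any matrix. Place $B(\Phi)$ at time $0$ on a circle of length
$\beta$, and expand $\Tr B(\Phi)e^{-\beta H(\Delta)}$ in powers of
$K-B(\Delta)-B(\Delta)^\dagger$. Between successive operators insert the
projectors on the occupations $n_x\in\{0,1,2\}$. The series converges
absolutely. We call its terms histories, and the bilinear operators in them
vertices. A vertex changes $n_x$ on each site that it touches.

A \emph{segment} is a maximal time interval during which a given site is empty
(a hole) or doubly occupied (a doublon). Orient holes forward in time and
doublons backward. A change $1\to0$ or $2\to1$ then starts exactly one segment,
and a change $0\to1$ or $1\to2$ ends exactly one. The on-site changes $2\to0$
and $0\to2$ start two and end two, respectively. Hence a hopping vertex ends
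one segment and starts one, a $B$ vertex starts two, and a $B^\dagger$ vertex
ends two.

Let $B^x$ be the sum of the terms of $B(\Phi)$ that touch $x$. The identity
\begin{equation}
B(\Phi)=\frac12\sum_x\,(h_xB^x+B^xd_x)\label{mark}
\end{equation}
marks one of the two segments that start at time $0$. Let $r_x(\Phi)^2$ be the
sum of $|\Phi_{yz}|^2$ over the entries with $y=x$ or $z=x$. Then
\begin{equation}
\|h_xB^x\|,\ \|B^xd_x\|\le r_x(\Phi),\qquad
\sum_xr_x(\Phi)^2\le2N\|\Phi\|^2 .\label{star}
\end{equation}
Indeed, $h_xB^x$ is a sum of three operators that act on the orthogonal states
$\up$, $\dn$ and $\up\dn$ of site $x$. Its squared norm is at most the sum of
their squared norms. The first two are bounded with
$\|\sum_yu_yc_{y\sigma}\|^2=\sum_y|u_y|^2$, and the third has norm
$|\Phi_{xx}|$. For $B^xd_x$ the same argument uses orthogonal final states. The
bounds remain true if some terms of $B^x$ are omitted.

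Follow the marked segment to its end. If that is a hopping vertex, continue
along the segment that starts there, and repeat. No segment is visited twice,
because each has at most one predecessor and the first has none. The history
has finitely many vertices, and no segment ends at a $B$ vertex. So the line
must stop at a vertex of $B(\Delta)^\dagger$. This defines a path $\gamma$ with
sites $x_0,\dots,x_n$, types $q_0,\dots,q_n\in\{h,d\}$ and durations
$\ell_0,\dots,\ell_n$.

Now sum all histories with the same $\gamma$. The vertices of $\gamma$ divide
the circle into intervals of lengths $\tau_j$. During interval $j$ the path
holds a set $X_j$ of sites in prescribed states, with projector $\Pi_j$ and
total on-site energy $E_j$. The only condition on the other vertices is that
they do not touch $X_j$. Their sum is
$\Pi_je^{-\tau_j(E_j+H_{\Lambda\setminus X_j})}$, where $H_{\Lambda\setminus X}$
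is Eq.~(\ref{H}) restricted to $\Lambda\setminus X$. It contains the pair field
to all orders. The Schatten norm of index $\beta/\tau_j$ of this propagator is
$e^{-\tau_jE_j}Z_{\Lambda\setminus X_j}^{\tau_j/\beta}$. Moreover,
\begin{equation}
Z_{\Lambda\setminus X}\le2^{-|X|}Z .\label{peierls}
\end{equation}
This is Peierls' inequality for the subspace in which $X$ is singly occupied.
The compression of $H(\Delta)$ to that subspace consists of $2^{|X|}$ copies of
$H_{\Lambda\setminus X}$.

Between the propagators stand the vertices of $\gamma$, with the adjacent
projectors. A hop has norm $|t_{xy}|$ if it moves a hole or a doublon, and
$\sqrt2|t_{xy}|$ if it creates or annihilates one of each. At the first and the
last vertex we keep the sum over the second site inside the operator. That site
is unrestricted, except that it cannot be one held by $\gamma$ at that time. By
Eq.~(\ref{star}) and its adjoint, these two operators have norms at most
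$r_{x_0}(\Phi)$ and $r_{x_n}(\Delta)$. All fermionic signs are inside the
operators. Since $\sum_j\tau_j=\beta$ and
$\sum_j\tau_jE_j=\sum_i\eps_{q_i}\ell_i$, H\"older's inequality bounds the
contribution of $\gamma$, divided by $Z$, by
\begin{equation}
\frac12\,r_{x_0}(\Phi)\,r_{x_n}(\Delta)
\prod_{i=1}^n|t_{x_{i-1}x_i}|\,M_{q_{i-1}q_i}
\prod_{i=0}^ne^{-\eps_{q_i}\ell_i},\qquad
M=\begin{pmatrix}1&\sqrt2\\ \sqrt2&1\end{pmatrix}.
\end{equation}

Drop all remaining constraints on $\gamma$ and integrate each $\ell_i$ over
$(0,\infty)$. The matrix $(|t_{xy}|)$ has norm at most $D$. With
$\hat\eps={\rm diag}(\eps_h,\eps_d)$ and ${\bf e}=(1,1)^T$, Eq.~(\ref{star})
gives
\begin{equation}
\frac{|\langle B(\Phi)\rangle|}N\le\|\Phi\|\,\|\Delta\|\sum_{n\ge0}D^n\,
{\bf e}^T\hat\eps^{-1}(M\hat\eps^{-1})^n{\bf e}
=\|\Phi\|\,\|\Delta\|\;{\bf e}^T(\hat\eps-DM)^{-1}{\bf e}.
\end{equation}
The series converges because Eq.~(\ref{window}) says that $\hat\eps-DM$ is
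positive definite. Its sum is $\chi_*$, and the choice $\Phi=F$ proves
Eq.~(\ref{main}).

The gradient of $R$ is $2F$. Therefore
\begin{equation}
|R(\Delta)-R(\Delta')|\le2\chi_*\max(\|\Delta\|,\|\Delta'\|)\,
\|\Delta-\Delta'\| .\label{lip}
\end{equation}
This survives the limit $T\to0$. At $T=0$, every ground state of $H(\Delta)$
gives a subgradient $2F$ of the convex function $R$, so Eq.~(\ref{main}) holds
for all ground states as well.

\medskip
{\bf 5}- Statement 2 needs a finer estimate for weak fields. In points 5 and 6
we set $U=1$. Let $\phi$ have finite range and $\Delta=s\phi$. The letter $C$
denotes constants that depend only on $\alpha$ and $\phi$.

Write $B(\phi)=\sum_eB^e$, where $B^e$ collects the terms supported exactly on
the site or pair of sites $e$. Insert $B^e$ at time $0$. Every vertex joins
exactly two segments, so the line leaving $B^e$ can be followed through all
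vertices, ignoring orientation, until it closes. By point 4 the loop contains
at least one vertex of the pair field. The resummation and the H\"older bound
apply to it unchanged.

Each further vertex, summed over the next site and integrated over the length
of the preceding segment, costs at most $CD$ if it is a hop and $Cs$ if it is a
pair vertex. Loops with $n$ further vertices thus contribute at most
$nCs[C(D+s)]^{n-1}$. For $D$ and $s$ below some $\delta_0>0$, and uniformly in
$T$ and $N$,
\begin{equation}
\langle B^e\rangle=s\,m_e+O\big(s(D+s)\big).\label{small}
\end{equation}
Here $s\,m_e$ comes from the loops whose only further vertex is
$sB^{e\dagger}$. These have two segments, and there are two cases.

If the segments are a hole and a doublon, they wind once around the circle.
They contribute at most $C\beta e^{-\beta\min(\eps_h,\eps_d)}\le CT$ to $m_e$.
For a single site $e=\{x\}$ this is the only case, and Eq.~(\ref{peierls})
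gives
\begin{equation}
|m_{\{x\}}|\le\frac{|\phi_{xx}|^2}2\int_0^\beta
e^{-\eps_h\tau-\eps_d(\beta-\tau)}\,d\tau .\label{wind}
\end{equation}

If both segments have type $q$ and $e=\{x,y\}$, put $A_{e,h}=h_xh_yB^e$ and
$A_{e,d}=d_xd_yB^{e\dagger}$. With $A=A_{e,q}$ the contribution to $m_e$ is
\begin{equation}
\int_0^\beta d\tau\,e^{-2\eps_q\tau}\,
\Tr\big[A^\dagger\sigma^{\tau/\beta}A\,\rho^{1-\tau/\beta}\big].
\end{equation}
Here $\rho$ is the Gibbs state and $\sigma=\Pi e^{-\beta H_{\Lambda\setminus e}}/Z$,
where $\Pi$ projects both sites on the state $q$; thus $\Tr\sigma\le1$. In the
eigenbases of $\sigma$ and $\rho$ use
$\sigma_i^\theta\rho_j^{1-\theta}\le\theta\sigma_i+\rho_j$. The trace is then at
most $\langle A^\dagger A\rangle+\|A\|^2\tau/\beta$. Summing over $e$ and $q$,
and integrating $dR/ds=2\,{\rm Re}\langle B(\phi)\rangle/N$, we obtain
\begin{equation}
\frac{R(s\phi)}{s^2}\le\frac{\|J\|}N+C(T+D+s),\qquad
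J=\sum_{e,q}\frac{A_{e,q}^\dagger A_{e,q}}{2\eps_q}.\label{lowT}
\end{equation}

Each term of $J$ is a positive spin operator on two singly occupied sites.
Replacing a hole or doublon by a spin only adds positive terms. So the
eigenvalue $\|J\|$ is attained by a state $\psi$ in which all sites are singly
occupied. At $t=0$ use the trial state $e^{sS}\psi$, with
$S=\sum_{e,q}(A_{e,q}-A_{e,q}^\dagger)/2\eps_q$. The vectors $A_{e,q}\psi$ are
orthogonal eigenvectors of $Q$, and $Q\psi=0$. Taylor's formula gives the
energy
\[
s^2\langle S\psi,QS\psi\rangle
-2s^2\,{\rm Re}\langle(B+B^\dagger)\psi,S\psi\rangle+O(Ns^3)
=-s^2\|J\|+O(Ns^3),
\]
where $B=B(\phi)$. The remainder consists of nested commutators of sums of
local operators, which is why it is linear in $N$. Letting $T\to0$,
$N\to\infty$ and then $s\to0$, we conclude that
\begin{equation}
\limsup_{N\to\infty}\|J\|/N\le\kappa .\label{J}
\end{equation}

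\medskip
{\bf 6}- We now prove 2(a). Denote by $R_0$ the function $R$ at $t=0$. Since
$\|K\|\le ND$,
\begin{equation}
|R-R_0|\le2D .\label{crude}
\end{equation}
Hence $\liminf_{D\to0}\chi\ge\kappa$. For the converse let $\phi$ have finite
range, take $D\le\delta\le\delta_0$, and distinguish three regions.

(i) If $s\ge\delta$, Eq.~(\ref{crude}) gives $R/s^2\le\kappa+2D/\delta^2$.

(ii) If $s\le\delta$ and $T\le\sqrt\delta$, Eqs.~(\ref{lowT}) and (\ref{J})
give $R/s^2\le\kappa+C\sqrt\delta$.

(iii) If $s\le\delta$ and $T\ge\sqrt\delta$, delete all hopping and pairing
terms that touch $e$ from the two propagators in $m_e$ and from $Z$. These
terms have total norm at most $C(D+s)$. Expanding in them and using H\"older's
inequality again shows that $m_e$ changes by at most
$C(e^{C\beta(D+s)}-1)=O(\sqrt\delta)$. After the deletion the sites outside $e$
factor out and cancel against $Z$. What remains depends on $T$, but not on $t$
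or $s$. By Eq.~(\ref{small}), $R/s^2$ and $R_0/s^2$ differ by $O(\sqrt\delta)$,
so again $R/s^2\le\kappa+C\sqrt\delta$.

The choice $\delta=D^{2/5}$ yields $\chi\le\kappa+CD^{1/5}$. Thus
$U\chi\to\kappa$ as $D/U\to0$ for finite-range $\phi$. By Eq.~(\ref{lip}),
$U\chi$ is Lipschitz on the ball $\|\phi\|\le1$, uniformly for small $D/U$. The
limit therefore extends to all square-summable $\phi$, and it is uniform on the
unit sphere of any finite-dimensional space of channels.

Given $0<\eta<\kappa$, take $D/g$ small enough. Then $g\chi<1$ for all
$U\ge(\kappa+\eta)g$, while $g\chi>1$ at $U=(\kappa-\eta)g$. This is 2(a).

\medskip
{\bf 7}- For constant $V$ the problem at $t=0$ is that of one site, solved in
Ref.~\cite{BP}. We need a bound on it that is uniform in $T$. Put
$\nu=|\mu-U/2|$ and $E=\sqrt{\nu^2+s^2}$. The one-site partition function is
$z(s)=2+2e^{-\beta U/2}\cosh\beta E$. Define
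\begin{equation}
g_c=(\sqrt{\eps_h}+\sqrt{\eps_d})^2=U\big[1+\sqrt{\alpha(2-\alpha)}\,\big],
\end{equation}
which satisfies $g_c/4+\nu^2/g_c=U/2$. With $v=E/g_c$ and $\lambda=\beta g_c$,
this identity gives
\begin{equation}
\frac{dz}{d(s^2)}=\frac{2\beta}{g_c}\,e^{\beta s^2/g_c}\,\Psi(v),\qquad
\Psi(v)=\frac{e^{-\lambda(1/2-v)^2}-e^{-\lambda(1/2+v)^2}}{4v}.
\end{equation}
For $v>1/4$ we have $\Psi\le1/(4v)<1$. For $v\le1/4$, use
$2\lambda we^{-\lambda w^2}\le2/(ew)$ on the interval $|w-1/2|\le v$ to get
\[
\Psi(v)\le\frac1{2ev}\ln\frac{1+2v}{1-2v}\le\frac{2\ln3}e<1 .
\]
Hence $z(s)-z(0)\le2(e^{\beta s^2/g_c}-1)$. Because $z(0)\ge2$, it follows that
$R_0\le s^2/g_c$ at every temperature. Equality is reached at $T=0$,
$E=g_c/2$. So $\kappa=U/g_c$.

Now restore the hopping. The right side of Eq.~(\ref{wind}) equals
$\Psi(\nu/g_c)/g_c$, which is at most $\theta/g_c$ with $\theta<1$ depending
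only on $\alpha$. By Eq.~(\ref{small}) there are $\delta>0$ and $\theta'<1$,
again depending only on $\alpha$, such that
\begin{equation}
|\langle B(\phi)\rangle|/N\le\theta's/g_c\qquad\mbox{for }D,s\le\delta U
\mbox{ and all }T.\label{jump}
\end{equation}
For $s\ge\delta U$ we use Eq.~(\ref{crude}) instead. Together they give
$\chi\le\kappa/U+2D/(\delta U)^2$ when $D\le\delta U$. This excludes
superconductivity for $U\ge\kappa g+C_\alpha D$.

Conversely, for $U<\kappa g$ choose $s$ so that $E=g/2$. At $T=0$,
\[
R_0-\frac{s^2}g=\frac g4+\frac{\nu^2}g-\frac U2
\ge\frac12\sqrt{\alpha(2-\alpha)}\;(\kappa g-U),
\]
because the middle expression is convex in $U$ and the right side is its
tangent at $U=\kappa g$. By Eq.~(\ref{crude}) the system is superconducting at
low $T$ for all $U<\kappa g-4D/\sqrt{\alpha(2-\alpha)}$. This proves
Eq.~(\ref{onsite}).

For small $D/g$ and $U$ near $U_c$ we have $g\theta'<g_c$. Equation~(\ref{jump})
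then leaves no solution of the gap equation with $0<s\le\delta U$, at any
temperature. The gap therefore jumps, as claimed in 2(b).

\medskip
{\bf 8}- We turn to Eq.~(\ref{bond}). For a singlet form factor,
$A_{e,q}^\dagger A_{e,q}$ is $2|\phi_{xy}|^2$ times the singlet projector on
$e$. So Eq.~(\ref{J}) is the lower bound, and the N\'eel state shows that
$P\ge1/2$. By Eq.~(\ref{lip}) the bound extends to infinite range.

For the upper bound we adapt the splitting of Langer and Mattis \cite{LM},
adding a staggered field. Set $t=0$ and $\Delta=s\phi$. Let $\eta_x=\pm1$ label
the sublattices, and put
\[
\rho_x^2=\sum_y|\Delta_{xy}|^2,\qquad
\lambda_x=\frac{\rho_x^2}2\Big(\frac1{\eps_h}-\frac1{\eps_d}\Big),\qquad
w_x=\frac{\rho_x^2}2\Big(\frac1{\eps_h}+\frac1{\eps_d}\Big).
\]
Let $B_\pm$ contain the terms of $B(\Delta)$ whose $\up$ electron sits on the
sublattice $\eta=\pm1$. Then $H(\Delta)=(H_++H_-)/2$, with
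\begin{equation}
H_\pm=Q\pm\sum_x\lambda_x\eta_x(n_{x\up}-n_{x\dn})-2(B_\pm+B_\pm^\dagger).
\end{equation}
By convexity, $Z^2\le\Tr e^{-\beta H_+}\,\Tr e^{-\beta H_-}$.

In each of $H_\pm$ one orbital per site has a conserved occupation. Fix these
occupations. The other orbital of $x$ then has energies $(E_0,E_1)$ when empty
and filled. They equal $(\eps_h,\lambda_x)$ if the conserved orbital is empty
and $(-\lambda_x,\eps_d)$ if it is filled. A particle-hole transformation on
one sublattice leaves free fermions. Their one-body matrix $m$ has
$(m^2)_{xx}=(E_1-E_0)^2+4\rho_x^2$, and their partition function is
$e^{-\beta\sum_x(E_0+E_1)/2}\det[2\cosh(\beta m/2)]$.

The function $u\mapsto\ln\cosh(\beta\sqrt u/2)$ is concave, so replacing $m^2$
by its diagonal can only increase the determinant. The partition function is
therefore at most
\[
\prod_x\Tr e^{-\beta G_x},\qquad
G_x=\begin{pmatrix}E_0&\rho_x\\ \rho_x&E_1\end{pmatrix}.
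\]
Up to the order of the two basis states,
\[
G_x+w_x\ge\begin{pmatrix}\eps_q&\rho_x\\ \rho_x&\rho_x^2/\eps_q\end{pmatrix},
\]
with $q=h$ or $d$ in the two cases. The last matrix has eigenvalues $0$ and
$\eps_q+\rho_x^2/\eps_q$. Summing over the conserved occupations gives
\[
\Tr e^{-\beta H_\pm}\le\prod_xe^{\beta w_x}
\big(2+e^{-\beta\eps_h}+e^{-\beta\eps_d}\big).
\]
Thus $R_0\le N^{-1}\sum_xw_x=2s^2/[\alpha(2-\alpha)U]$ at all temperatures,
which is the upper bound.

\medskip
{\bf 9}- It remains to prove Eq.~(\ref{doped}). At fixed density the
equilibrium state minimizes
\[
N^{-1}\Big[\Big\langle K+U\sum_xd_x\Big\rangle-T{\cal S}\Big]
-g\,|\langle B(\phi)\rangle/N|^2 ,
\]
where ${\cal S}\le N\ln4$ is the entropy. If the doublon density is $d$, the
hole density is $p+d$. The norms of the hops in point 4 and the Schwarz
inequality give $\langle K\rangle/N\ge-D(p+2d)-2\sqrt2D\sqrt d$. Minimizing
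over $d$, we see that the first term is at least $-Dp-2D^2/(U-2D)-T\ln4$ in
every state.

Now cover an even torus by horizontal dimers and put each in the state
$\sqrt{1-p}\,|{\rm singlet}\rangle+\sqrt p\,|{\rm empty}\rangle$. This state
has density $1-p$, no doublons, $\langle K\rangle=0$ and
$|\langle B(\phi)\rangle/N|^2=p(1-p)/8$. Under Eq.~(\ref{doped}), every
minimizer must therefore have $|\langle B(\phi)\rangle|/N$ bounded away from
zero, uniformly in $N$.

\medskip
We can now test the two-pole approximation. In the limit $D\to0$, $T\to0$,
Eqs.~(3) and (4) of Ref.~\cite{RS} give an occupation of $1/2$ per spin and the
threshold $U=|V|/[2\alpha(2-\alpha)]$. For the four values of $\alpha$ used
there, the thresholds in units of $|V|$ are
\begin{center}
\begin{tabular}{lcccc}
$\alpha$ & \quad$0.25$\quad & \quad$0.50$\quad & \quad$0.75$\quad &
\quad$1.00$\quad\\ \hline
two-pole Green function\quad & 1.143 & 0.667 & 0.533 & 0.500\\
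Eq.~(\ref{onsite}) & 0.602 & 0.536 & 0.508 & 0.500
\end{tabular}
\end{center}
The two-pole value diverges as $\alpha\to0$, whereas the exact one tends to
$|V|$. Moreover, by Eq.~(\ref{jump}) the exact linearized gap equation has no
solution near $U_c$ for narrow bands, so it cannot locate the transition.

Several rigorous results are close to ours. Bru and de Siqueira Pedra \cite{BP}
solved the case $t=0$ with constant $V$. The value of $\kappa$ in point 7 and
the discontinuous transition at $t=0$ are theirs, and they anticipated
stability under a small hopping. Kubo and Kishi \cite{KK} bounded the on-site
pair susceptibility for every $U>0$ by spin-reflection positivity, which
requires bipartite hopping and $\mu=U/2$. Grover \cite{Grover} proved a charge
gap on any graph in the window (\ref{window}); the matrix $M$ already appears
in his sum over paths. Fauseweh \cite{Fau} excluded off-diagonal long-range
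order in every channel for the half-filled bipartite ground state, at every
$U>0$.

The last two works treat the Hubbard model without an attraction. The absence
of order there does not imply stability against one, as the free Fermi gas
shows. A bound on the linear susceptibility would not suffice either, since the
transition can be discontinuous. What is needed is a bound for all $\Delta$,
and to our knowledge Eq.~(\ref{main}) is the first that covers off-site pairs
or non-bipartite hopping in the Mott phase. Our method says nothing about
$U\le2(1+\sqrt2)D$ or about a weak attraction in the doped system. For $d$-wave
pairing it fixes $\kappa$ only within the bounds (\ref{bond}).

In conclusion, the critical repulsion reported in Ref.~\cite{RS} exists in the
Hubbard model itself, for every pairing symmetry, whenever $\mu=\alpha U/2$
with $0<\alpha<2$. It follows from Eq.~(\ref{main}), which holds at all
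temperatures and needs no information about magnetic order. For narrow bands
$U_c$ tends to its flat-band value, given for constant $V$ by
Eq.~(\ref{onsite}). At fixed doping a strong $d$-wave attraction survives an
arbitrarily large repulsion.

\end{document}
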